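\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\SIC}{\mathsf{SMIC}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\blk}{\mathrm{blk}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\eb}{\overline{e}}
\newcommand{\one}{\overline{1}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\title{Tight Bounds for Multi-Party Disjointness\\ in Asynchronous Peer-to-Peer Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors, the randomized communication complexity of the $k$-player, $n$-bit function Disjointness in the asynchronous peer-to-peer setting. Ros\'en and Urrutia (ITCS 2019) proved a lower bound of $\Omega(kn)$ in a restricted asynchronous model, for fixed error and $n=\Omega(k)$. We show that the complexity in their model is $\Theta(k+\gamma kn)$ for all $k\ge2$, all $n\ge1$ and every error probability $\epsilon<1/2$, where $\gamma=1-2\epsilon$. The lower bound needs only one of their restrictions, namely that a player names the link from which it reads next. Players need not terminate, and may even end up in a deadlock.

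We also show that this last restriction cannot be removed. In the general asynchronous model the complexity is $\Theta(k+\gamma kn/\log k)$, again for all values of the parameters.
\end{abstract}

\section{Introduction}

In the number-in-hand peer-to-peer setting, each of $k$ players holds a private input, every two players share a private link, and the cost of a computation is the total number of bits sent. The benchmark problem is Disjointness, $\Disj_k^n$: the inputs are subsets of an $n$-element set, and the players must decide whether some element lies in all of them. For two players the randomized complexity is $\Theta(n)$~\cite{KS,Raz,BJKS}. For $k$ players, passing the running intersection along a path costs $O(kn)$ bits.

Much of what is known for many players comes from the coordinator model, where all messages go through one additional party. There Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV} proved a lower bound of $\Omega(kn)$ for fixed error and $k=\Omega(\log n)$, and the condition on $k$ was removed in~\cite{CM}. A coordinator has to be told the address of each message that it forwards, so only $\Omega(kn/\log k)$ carries over to the peer-to-peer setting (cf.~\cite{PVZ}).

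Ros\'en and Urrutia~\cite{RU} recovered the missing factor when $n=\Omega(k)$. For error $\epsilon$ and $\gamma=1-2\epsilon$, their proof gives the bound $\Omega(\gamma^2kn)-O(k^2)$. Their model, a variant of that of~\cite{KRU}, restricts asynchronous computation in two ways. A player decides from its own view which links it reads next, and waits until these links deliver; we call such reads \emph{blocking}. In addition, every player halts when it outputs. They asked how these restrictions can be relaxed, and when the rectangularity property, on which their proof rests, holds for peer-to-peer protocols. We know of no later improvement of their bound.

\para{Dependence on the error.}
For two players, Braverman and Moitra~\cite{BM} showed that the right dependence on $\gamma$ is linear, and G\"o\"os and Watson~\cite{GW} gave a simpler proof. We are not aware of a corresponding $\Omega(\gamma kn)$ bound for $k$ players, even in the coordinator model.

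\subsection{Our techniques and contributions}

Our first result (Theorem~\ref{thm:main}) is that for all $k\ge 2$, $n\ge1$ and $0\le\epsilon<1/2$, the complexity of $\Disj_k^n$ in the model of~\cite{RU} is
\[
\Theta(k+\gamma kn).
\]
The lower bound holds for all protocols with blocking reads, whether or not the players halt. For fixed $\epsilon$, the bound $\Omega(kn)$ holds for all $k$ and $n$ even if only one player outputs and the cost is measured in expectation (Theorem~\ref{thm:one}).

Our second result (Theorem~\ref{thm:gen}) is that in the general asynchronous model the complexity is
\[
\Theta\Big(k+\frac{\gamma kn}{\log k}\Big).
\]
Thus the $\Omega(kn)$ bound is false in that model. For fixed $\epsilon$ the lower bound here already follows from~\cite{BEOPV,CM}; the matching protocol and the dependence on $\gamma$ are new. The protocol works even if a receiver is never told who sent a message. For $n\ge k$, the factor $\log k$ can also be saved when all players but one use blocking reads (Proposition~\ref{prop:server}).

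Our lower bounds use the switched information cost and the hard distribution of~\cite{BEOPV}, in the form given to them in~\cite{RU}. We add three ingredients.

First, we record only the communication that lies in the causal past~\cite{Lam} of the output, together with one pointer for each player. This transcript is rectangular for every blocking protocol (Lemma~\ref{lem:rect}).

Second, we avoid paying for the names of the links that a protocol uses, which is the source of the $k^2$ term in~\cite{RU}. Given its own input, a player's transcript has a short description that names no links. Since each link is seen by exactly two players, Shearer's inequality shows that these conditional descriptions already bound the switched cost (Lemma~\ref{lem:shearer}). An inequality of this kind was proved for synchronous protocols in~\cite[Section~7]{RU}, message by message, following~\cite{KRU}.

Third, to obtain a linear dependence on $\gamma$, we bound a second difference of the acceptance probability, and vary the input distribution until the unwanted terms of this difference are small. This adapts the two-party approach of~\cite{GW}. We work directly with rectangular partitions, so the secret-sharing reduction of~\cite{RU} is not needed.

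\para{Organization.}
Section~\ref{sec:model} defines the models. Section~\ref{sec:tools} constructs the transcript and bounds its information cost. Section~\ref{sec:and} treats one coordinate, and Section~\ref{sec:disj} proves the bounds for blocking protocols. Section~\ref{sec:gen} deals with the general model, and Section~\ref{sec:concl} lists open problems. The standard facts (F1)--(F5) that we use are stated in the appendix.

\section{Multi-party communication protocols}\label{sec:model}

\para{Notations.}
Throughout, $k\ge2$, $n\ge1$, $0\le\epsilon<1/2$ and $\gamma=1-2\epsilon$. Logarithms are binary and $[k]=\{1,\dots,k\}$. Player $i$ holds $x_i=(x_i^1,\dots,x_i^n)\in\{0,1\}^n$, and
\[
\Disj_k^n(x)=\bigvee_{\ell=1}^n\bigwedge_{i=1}^k x_i^\ell .
\]
We call $x^\ell=(x_1^\ell,\dots,x_k^\ell)$ the $\ell$-th \emph{column}. The notations $x_{-i}$ and $x^{-\ell}$ omit one player and one column respectively, and $x^{<\ell}$ denotes the first $\ell-1$ columns.

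\subsection{Definition of the models}

Every ordered pair of players is joined by a reliable FIFO link. The players have public and private coins. All executions are assumed to be finite, and an execution is \emph{maximal} if it cannot be extended.

In a \emph{general} protocol, a player takes one start-up step, and then one step whenever a message is delivered to it. It sees the content and the sender of the message. In a step it may send nonempty binary strings to players of its choice, and it may output a bit (at most once in the execution). An adversary chooses the order of the steps. In the \emph{canonical schedule}, players $1,\dots,k$ first take their start-up steps, and messages are then delivered in the order in which they were sent.

In a \emph{blocking} protocol, each player runs a sequential program. Its next instruction is determined by its input, its coins and its local history, and is one of the following:
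\begin{itemize}
\item send a bit to a named player;
\item read the next bit from a named player, waiting until there is one;
\item output a bit (at most once);
\item halt.
\end{itemize}
An execution is a sequence of send, read and output \emph{events} that follows these programs. The $t$-th read on a link comes after the $t$-th send on that link and returns the same bit; we say that the two events \emph{match}. A player may continue after its output, and may wait forever.

\begin{definition}
A protocol \emph{$\epsilon$-computes} $f$ if, for every input $x$,
\begin{itemize}
\item for all values of the coins, each player outputs in every maximal execution, and
\item with probability at least $1-\epsilon$ over the coins, all outputs in all executions equal $f(x)$.
\end{itemize}
It $\epsilon$-computes $f$ \emph{at player 1} if these requirements hold for the output of player $1$.
\end{definition}

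The cost $\CC(\pi)$ is the largest number of bits sent in any execution of $\pi$. We write $\CC_\blk^\epsilon(f)$ and $\CC_\gen^\epsilon(f)$ for the least cost of a blocking, respectively general, protocol that $\epsilon$-computes $f$.

Blocking protocols are the process networks of Kahn, and their behavior does not depend on the schedule.

\begin{lemma}[\cite{Kahn}]\label{lem:kahn}
Fix the input and the coins of a blocking protocol. If $E$ is a maximal execution and $E'$ is any execution, then each local history in $E'$ is a prefix of the corresponding local history in $E$.
\end{lemma}
\begin{proof}
Use induction on the length of $E'$, and consider the player who performs its last event. By induction, this player reaches the same instruction in $E$. If the instruction is a read, then by induction the same matching send occurs in $E$. In all cases the player performs the same event in $E$, since $E$ is maximal.
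\end{proof}

For a blocking protocol, the number of bits sent in a maximal execution is therefore a function of the input and the coins. We denote by $\ACC(\pi)$ its expectation over the coins, maximized over the inputs.

\subsection{Comparison to other models}

Let $\CC^\epsilon(f)$ be the complexity in the model of~\cite{RU}. A player in that model works in local rounds. In each round it sends some self-delimiting messages and then reads one message from each link in a set determined by its view, unless it outputs and halts. Reading these messages bit by bit, in the order of the senders' indices, gives a blocking protocol. A blocking protocol in turn becomes a general one if each player buffers the incoming bits and runs its program as far as it can at every step. Hence
\[
\CC^\epsilon_\gen(f)\le\CC^\epsilon_\blk(f)\le\CC^\epsilon(f).
\]
The protocols of~\cite{KRU}, whose players need not halt, are also blocking. So are coordinator protocols, if player $1$ plays the role of the coordinator.

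\section{Tools for the study of blocking protocols}\label{sec:tools}

\subsection{The rectangularity property}

\begin{definition}
A \emph{transcript map} assigns to each input $x$ a tuple $T(x)=(T_1(x),\dots,T_k(x))$ of finite strings. A designated bit of $T_1(x)$ is called the \emph{answer}. Put
\[
A_i(\sigma)=\{x_i : T_i(x_i,x_{-i})=\sigma\text{ for some }x_{-i}\}.
\]
The map is \emph{rectangular} if, for every $\tau$ in its image,
\[
\{x:T(x)=\tau\}=A_1(\tau_1)\times\dots\times A_k(\tau_k).
\]
A \emph{rectangular scheme} is a random rectangular map $R$, drawn independently of the input. It \emph{$\epsilon$-computes} $f$ if, for every $x$, the answer is $f(x)$ with probability at least $1-\epsilon$.
\end{definition}

The inclusion from left to right always holds. There are countably many transcript maps, so $R$ is a discrete random variable. For a random input $X$ we write $T=R(X)$. When $R$ is selected by the coins of a protocol, public and private, conditioning on $R$ or on the coins gives the same entropies for $T$ and its parts.

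\para{The causal transcript.}
Consider a blocking protocol in which player $1$ always outputs. Fix the coins and an input $x$, and take a maximal execution. Call a set of events \emph{closed} if, together with any event, it contains the earlier events of the same player, and, together with any read, it contains the matching send. The \emph{causal past} is the smallest closed set that contains the output of player $1$. By Lemma~\ref{lem:kahn} it does not depend on the schedule. Its events at player $i$ form a prefix $h_i(x)$ of the local history of $i$.

By minimality, $h_1(x)$ ends with the output. Also by minimality, if $i\ne1$ and $h_i(x)$ is nonempty, then it ends with a send whose matching read is in the causal past. We call the recipient of this send the \emph{parent} of $i$. If $j$ is the parent of $i$, the last event of $h_i(x)$ occurs before the last event of $h_j(x)$. Following parents from any player with a nonempty $h_i(x)$ therefore leads to player $1$.

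Let $w_{ij}$ be the string that $j$ reads from $i$ within $h_j(x)$. The \emph{label} of the pair $\{i,j\}$ records $w_{ij}$ and $w_{ji}$, whether $j$ is the parent of $i$, and whether $i$ is the parent of $j$. The label of $\{1,2\}$ also records the output of player $1$, which is the answer. Let $T_i(x)$ be the list of the labels of the $k-1$ pairs that contain $i$. We call $T$ the \emph{causal transcript}. It has the following properties.
\begin{itemize}
\item[(a)] For every $j$, the string that $h_i(x)$ reads from $j$ is exactly $w_{ji}$.
\item[(b)] For every $j$, the string that $h_i(x)$ sends to $j$ begins with $w_{ij}$.
\item[(c)] The history $h_1(x)$ ends with the recorded output. For $i\neq1$, the history $h_i(x)$ is empty if $i$ has no parent. If $i$ has parent $j$, it ends with the send of the last bit of $w_{ij}$.
\end{itemize}

\begin{lemma}\label{lem:rect}
For every value of the coins, the causal transcript is rectangular.
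\end{lemma}
\begin{proof}
Let $\tau$ be in the image of $T$, and let $y_i\in A_i(\tau_i)$ for all $i$. For each $i$ choose an input $x^{(i)}$ with $x^{(i)}_i=y_i$ and $T_i(x^{(i)})=\tau_i$, and put $g_i=h_i(x^{(i)})$. Then $g_i$ follows the program of player $i$ on input $y_i$. It satisfies (a)--(c) with the strings, the parents and the output recorded in $\tau$.

Take a longest execution on $y$ in which the history of each player $i$ is a prefix of $g_i$. Call $i$ \emph{unfinished} if this prefix is proper. The next instruction of an unfinished player $j$ is the next one in $g_j$. It is not a send or an output, since the execution could then be extended. So it is a read, say of the $t$-th bit from player $i$, and $t\le|w_{ij}|$ by (a). If $i$ had already sent this bit, then by (a) and (b) it would have the value that $g_j$ reads, and again the execution could be extended. Hence $i$ has not sent it, and by (b) player $i$ is unfinished too.

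Thus every unfinished player waits on an empty link whose sender is unfinished. None of these players moves in any continuation of the execution. Player $1$ has to output on input $y$, and its output is the last event of $g_1$. So player $1$ is finished.

If the parent $j$ of a player $i$ is finished, then $j$ has read all of $w_{ij}$, and so $i$ is finished by (c). By induction on the number of parent steps from $i$ to player $1$, all players are finished. The events of $g_1,\dots,g_k$ therefore form a closed set that contains the output. Conversely, all of $g_1$ lies in the causal past of the output, and by (c) the same induction shows that every $g_i$ does. Hence $h_i(y)=g_i$ for all $i$, and $T(y)=\tau$.
\end{proof}

The coins of a blocking protocol $\pi$ thus define a rectangular scheme, which we call the \emph{causal scheme} of $\pi$.

\begin{lemma}\label{lem:code}
Under every input distribution, the causal scheme of $\pi$ satisfies
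\[
\sum_{i=1}^k H(T_i\mid X_iR)\le 3\,\ACC(\pi)+k .
\]
\end{lemma}
\begin{proof}
We describe $T_i$ to a decoder who knows $x_i$ and the coins. For $i\ne1$, one bit says whether $h_i$ is empty. If $h_i$ is nonempty, the decoder runs the program of player $i$. At each read we supply the bit that is read. At each send we supply two bits, which say whether this send has a matching read in the causal past and whether it is the last event of $h_i$. For $i=1$ the simulation ends at the output. For $i=2$ we append the answer.

The program itself names the link of every event, so the decoder recovers $T_i$. It also knows where the description ends, so the code is prefix-free. Over all players, every bit sent contributes at most three bits, and there are $(k-1)+1$ further bits. Now apply (F1).
\end{proof}

\subsection{Switched multi-party information cost}

The following is the measure of~\cite{BEOPV,RU}, applied to a scheme.

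\begin{definition}
Let $\eta$ be a distribution of triples $(X,M,Z)$, with finite support, under which $X_1,\dots,X_k$ are independent given $MZ$. For a scheme $R$ independent of $(X,M,Z)$, let
\[
\SIC_\eta(R)=\sum_{i=1}^k\big(I(X_i;T_i\mid MZR)+I(M;T_i\mid X_iZR)\big).
\]
\end{definition}

\begin{lemma}\label{lem:shearer}
For every such $\eta$, the causal scheme $R$ of a blocking protocol $\pi$ satisfies
\[
\SIC_\eta(R)\le\sum_{i=1}^kH(T_i\mid X_iR)\le3\,\ACC(\pi)+k .
\]
\end{lemma}
\begin{proof}
Put $W=(M,Z,R)$ and $\Lambda=\sum_iI(X_i;T_i\mid W)$. The inputs are independent given $W$, so by (F3)
\[
\Lambda\le\sum_iI(X_i;T\mid W)\le I(X;T\mid W)\le H(T\mid W).
\]
Every label occurs in exactly two of the lists $T_i$. Shearer's inequality (F4) gives
\[
2H(T\mid W)\le\sum_iH(T_i\mid W)=\Lambda+\sum_iH(T_i\mid X_iW).
\]
Together these inequalities imply $\Lambda\le\sum_iH(T_i\mid X_iW)$. Therefore
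\[
\SIC_\eta(R)\le\sum_i\big(H(T_i\mid X_iMZR)+I(M;T_i\mid X_iZR)\big)=\sum_iH(T_i\mid X_iZR).
\]
Removing $Z$ from the conditioning can only increase the last sum. The second inequality of the lemma is Lemma~\ref{lem:code}.
\end{proof}

\section{The function $\AND$}\label{sec:and}

In this section we study a single column. Let $\one\in\{0,1\}^k$ be the all-ones vector. Let $\eb_i$ be the vector whose only zero is at $i$, and $\eb_{i,z}$ the vector whose zeros are at $i$ and $z$. We write $\Exp_{i\ne z}$ for the average over ordered pairs of distinct players, and $h(\cdot,\cdot)$ for the Hellinger distance.

\para{Input distribution.}
We use the distribution $\mu$ of~\cite{RU} on triples $(U,M,Z)$. The player $Z\in[k]$ is uniform. Independently, $M=0$ with probability $2/3$ and $M=1$ otherwise. If $M=1$ then $U=\eb_Z$. If $M=0$ then $U_Z=0$ and the other bits of $U\in\{0,1\}^k$ are independent and uniform. The bits of $U$ are independent given $MZ$, and $U$ is never $\one$.

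\subsection{Basic properties}

Part (i) of the next lemma is a form of the Pythagorean lemma of~\cite{BJKS}. Part (ii) is a form of an inequality of~\cite{GW}.

\begin{lemma}\label{lem:four}
For $a,b\in\{0,1\}$ let $P_{ab}(\omega)=\alpha_a(\omega)\beta_b(\omega)$ be probability distributions on a countable set, with $\alpha_a,\beta_b\ge0$. Then
\begin{itemize}
\item[(i)] $h^2(P_{10},P_{11})\le4\big(h^2(P_{00},P_{01})+h^2(P_{01},P_{11})\big)$;
\item[(ii)] for every event $E$,
\[
P_{11}(E)-P_{10}(E)-P_{01}(E)+P_{00}(E)\le6\big(h^2(P_{00},P_{10})+h^2(P_{00},P_{01})\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the inequality of arithmetic and geometric means,
\begin{align*}
1-h^2(P_{00},P_{11})=\sum_\omega\sqrt{\alpha_0\alpha_1}\sqrt{\beta_0\beta_1}
&\le\sum_\omega\frac{\alpha_0+\alpha_1}2\sqrt{\beta_0\beta_1}\\
&=1-\tfrac12h^2(P_{00},P_{01})-\tfrac12h^2(P_{10},P_{11}).
\end{align*}
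So $h^2(P_{10},P_{11})\le2h^2(P_{00},P_{11})$. Apply the triangle inequality through $P_{01}$, and $(s+t)^2\le2(s^2+t^2)$.

(ii) The function $D=P_{11}-P_{10}-P_{01}+P_{00}=(\alpha_1-\alpha_0)(\beta_1-\beta_0)$ sums to zero. Its sum over $E$ is thus at most the sum of $-D(\omega)$ over the points with $D(\omega)<0$. Fix such a point. By symmetry assume that $\alpha_1>\alpha_0$ and $\beta_1<\beta_0$ there. Write $c_a=\sqrt{\alpha_a}$ and $d_b=\sqrt{\beta_b}$, and put
\[
s=(c_1-c_0)d_0=\sqrt{P_{10}}-\sqrt{P_{00}},\qquad t=c_0(d_0-d_1)=\sqrt{P_{00}}-\sqrt{P_{01}}.
\]
Then
\[
-D=(c_1-c_0)^2(d_0^2-d_1^2)+2c_0(c_1-c_0)(d_0-d_1)(d_0+d_1)\le s^2+4st\le3(s^2+t^2).
\]
Summing over these points proves the claim, because $\sum_\omega(\sqrt P-\sqrt Q)^2=2h^2(P,Q)$.
\end{proof}

\subsection{Switched information cost of one column}

\begin{theorem}\label{thm:and}
For $u\in\{0,1\}^k$ let $P_u$ be a probability distribution on a countable set of tuples $v=(v_1,\dots,v_k)$, of the form
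\begin{equation}\label{eq:product}
P_u(v)=p(v)\prod_{i=1}^kq_i(u_i,v_i),\qquad p,q_i\ge0 .
\end{equation}
Draw $(U,M,Z)\sim\mu$ and then $V\sim P_U$, and put
\[
J=\sum_{i=1}^k\big(I(U_i;V_i\mid MZ)+I(M;V_i\mid U_iZ)\big).
\]
For every event $E$, the function $F(u)=P_u(E)$ satisfies
\[
\Exp_{i\ne z}\big[F(\one)-F(\eb_i)-F(\eb_z)+F(\eb_{i,z})\big]\le\frac{72\,J}{k-1}.
\]
\end{theorem}
\begin{proof}
Let $J_{i,z}=I(U_i;V_i\mid M,Z=z)+I(M;V_i\mid U_i,Z=z)$, so that $\sum_{i\neq z}J_{i,z}\le kJ$. Following the diagonal and localization arguments of~\cite{BEOPV,RU}, we first show that for $i\ne z$
\begin{equation}\label{eq:local}
h^2(P_{\eb_{i,z}},P_{\eb_z})\le6J_{i,z}.
\end{equation}

By~\eqref{eq:product}, the marginal of $P_u$ on the $i$-th component is
\[
P_u^i(\sigma)=q_i(u_i,\sigma)\,g(u_{-i},\sigma),\qquad\text{where}\quad
g(u_{-i},\sigma)=\sum_{v:\,v_i=\sigma}p(v)\prod_{j\ne i}q_j(u_j,v_j).
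\]
If $u$ and $u'$ differ exactly at $i$, then
\[
\sum_v\sqrt{P_u(v)P_{u'}(v)}=\sum_\sigma\sqrt{q_i(0,\sigma)q_i(1,\sigma)}\;g(u_{-i},\sigma)=\sum_\sigma\sqrt{P^i_u(\sigma)P^i_{u'}(\sigma)},
\]
that is, $h(P_u,P_{u'})=h(P^i_u,P^i_{u'})$.

For $m,b\in\{0,1\}$ define
\[
Q_{mb}(\sigma)=\Exp\big[g(U_{-i},\sigma)\mid M=m,Z=z\big]\cdot q_i(b,\sigma).
\]
Each $Q_{mb}$ is a mixture of the distributions $P_u^i$. In particular $Q_{10}=P^i_{\eb_{i,z}}$ and $Q_{11}=P^i_{\eb_z}$. Given $Z=z$, the pair $(M,U_i)$ is uniform on $\{(0,0),(0,1),(1,1)\}$. For these three values, $Q_{mb}$ is the law of $V_i$ given $M=m$, $U_i=b$ and $Z=z$, because $U_i$ and $U_{-i}$ are independent given $MZ$. Hence (F5) gives
\[
J_{i,z}\ge\tfrac23h^2(Q_{00},Q_{01})+\tfrac23h^2(Q_{01},Q_{11}).
\]
By Lemma~\ref{lem:four}(i), $h^2(P_{\eb_{i,z}},P_{\eb_z})=h^2(Q_{10},Q_{11})\le4\cdot\frac32J_{i,z}$. This proves~\eqref{eq:local}.

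Now let $u_i$ and $u_z$ vary, and keep all other bits of $u$ equal to $1$. By~\eqref{eq:product}, Lemma~\ref{lem:four}(ii) applies to the four resulting distributions. Together with~\eqref{eq:local} for $(i,z)$ and for $(z,i)$, it gives
\[
F(\one)-F(\eb_i)-F(\eb_z)+F(\eb_{i,z})\le36(J_{i,z}+J_{z,i}).
\]
The average of the right-hand side over the $k(k-1)$ ordered pairs is at most $72J/(k-1)$.
\end{proof}

\section{The function Disjointness}\label{sec:disj}

\subsection{Switched multi-party information cost of $\Disj_k^n$}

When we apply Theorem~\ref{thm:and}, correctness will give $F(\one)-F(\eb_i)\ge\gamma$. The remaining term $F(\eb_z)-F(\eb_{i,z})$ is the drop in the acceptance probability caused by a second zero in the column. We control it by adding second zeros to one column after another, since the total drop is bounded.

Let $\mu'$ be the following variant of $\mu$. The variable $Z$ is now a uniform ordered pair $(z,z')$ of distinct players, and $M$ is as before. If $M=1$ then $U=\eb_{z,z'}$. If $M=0$ then $U_z=0$ and all the other bits are independent and uniform. For $S\subseteq[n]$, let $\mu_S$ be the distribution of $(X,M,Z)$ in which the triples $(X^\ell,M^\ell,Z^\ell)$ are independent, with law $\mu'$ for $\ell\in S$ and law $\mu$ for $\ell\notin S$. Under $\mu_S$ the players' inputs are independent given $MZ$, and $\Disj_k^n(X)=0$ always.

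Fix a rectangular scheme $R$ that $\epsilon$-computes $\Disj_k^n$. Let $a(S)$ be the probability that its answer is $1$ under $\mu_S$. Then $0\le a(S)\le\epsilon<1/2$.

\begin{lemma}\label{lem:step}
For every $S$ with $|S|<n/2$ there is a column $\ell\notin S$ such that
\[
3\big(a(S)-a(S\cup\{\ell\})\big)\ge\gamma-\frac{144\,\SIC_{\mu_S}(R)}{(k-1)n}.
\]
\end{lemma}
\begin{proof}
Let $(X,M,Z)\sim\mu_S$ and $T=R(X)$. For a column $\ell\notin S$ put
\[
V_i=(R,\,Z^{-\ell},\,M^{>\ell},\,X_i^{<\ell},\,T_i),\qquad
J_\ell=\sum_{i=1}^k\big(I(X_i^\ell;V_i\mid M^\ell Z^\ell)+I(M^\ell;V_i\mid X_i^\ell Z^\ell)\big).
\]
The first four components of $V_i$ are jointly independent of $(X^\ell,M^\ell,Z^\ell)$. This gives the two equalities below. The two inequalities follow from (F2) and the independence of the columns:
\begin{align*}
I(X_i^\ell;V_i\mid M^\ell Z^\ell)&=I(X_i^\ell;T_i\mid X_i^{<\ell}M^{\ge\ell}ZR)\le I(X_i^\ell;T_i\mid X_i^{<\ell}MZR),\\
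I(M^\ell;V_i\mid X_i^\ell Z^\ell)&=I(M^\ell;T_i\mid M^{>\ell}X_i^{\le\ell}ZR)\le I(M^\ell;T_i\mid M^{>\ell}X_iZR).
\end{align*}
By the chain rule, the sum of the right-hand sides over all $i\in[k]$ and all $\ell\in[n]$ is $\SIC_{\mu_S}(R)$. More than $n/2$ columns lie outside $S$, so we can fix $\ell\notin S$ with
\begin{equation}\label{eq:cheap}
J_\ell\le2\,\SIC_{\mu_S}(R)/n .
\end{equation}

For $u\in\{0,1\}^k$, let $P_u$ be the law of $V=(V_1,\dots,V_k)$ when the column $X^\ell$ is replaced by $u$. We check that $P_u$ has the form~\eqref{eq:product}. A value $v$ of $V$ consists of a map $r$, values $z^{-\ell}$, $m^{>\ell}$ and $x^{<\ell}$, and a tuple $\tau$ in the image of $r$. Let $A_i^r$ denote the sets $A_i$ of the map $r$, and put
\begin{align*}
p(v)&=\Pr[R=r,\ Z^{-\ell}=z^{-\ell},\ M^{>\ell}=m^{>\ell},\ X^{<\ell}=x^{<\ell}],\\
q_i(u_i,v_i)&=\Pr\big[(x_i^{<\ell},u_i,X_i^{>\ell})\in A_i^r(\tau_i)\ \big|\ M^{>\ell}=m^{>\ell},\ Z^{>\ell}=z^{>\ell}\big].
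\end{align*}
The second expression depends only on $u_i$ and $v_i$. Given the event that defines $p(v)$, the strings $X_1^{>\ell},\dots,X_k^{>\ell}$ are independent, with laws determined by $m^{>\ell}$ and $z^{>\ell}$. Since $r$ is rectangular, \eqref{eq:product} follows.

Let $F(u)$ be the probability under $P_u$ that the answer, which is part of $V_1$, equals $1$. Every column other than $\ell$ contains a zero. Hence $F(\one)\ge1-\epsilon$ and $F(\eb_i)\le\epsilon$ for all $i$. Next, $\mu$ and $\mu'$ give the column the same law when $M^\ell=0$, and $\Pr[M^\ell=1]=1/3$. Therefore
\[
a(S)-a(S\cup\{\ell\})=\tfrac13\Exp_{i\ne z}\big[F(\eb_z)-F(\eb_{i,z})\big].
\]
Theorem~\ref{thm:and} now gives $\gamma-3\big(a(S)-a(S\cup\{\ell\})\big)\le72J_\ell/(k-1)$, and~\eqref{eq:cheap} completes the proof.
\end{proof}

\begin{theorem}\label{thm:smic}
For every rectangular scheme $R$ that $\epsilon$-computes $\Disj_k^n$ there is a set $S\subseteq[n]$ with
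\[
\SIC_{\mu_S}(R)\ge\frac{(k-1)(\gamma n-3)}{144}.
\]
\end{theorem}
\begin{proof}
Let $B=\max_S\SIC_{\mu_S}(R)$. Start from $S=\emptyset$ and apply Lemma~\ref{lem:step} $\lceil n/2\rceil$ times, each time adding the column $\ell$ to $S$. The differences telescope, so
\[
\Big\lceil\frac n2\Big\rceil\Big(\gamma-\frac{144B}{(k-1)n}\Big)\le3a(\emptyset)\le\frac32 .
\]
Hence $\gamma-144B/((k-1)n)\le3/n$, which is the claim.
\end{proof}

\subsection{Communication complexity of $\Disj_k^n$}

\begin{theorem}\label{thm:one}
If a blocking protocol $\pi$ $\epsilon$-computes $\Disj_k^n$ at player $1$, then
\[
\ACC(\pi)\ge(k-1)\max\Big\{\gamma,\ \frac{\gamma n-291}{432}\Big\}.
\]
In particular, $\ACC(\pi)\ge\gamma^2(k-1)n/723$ for all $k$ and $n$.
\end{theorem}
\begin{proof}
The causal scheme of $\pi$ $\epsilon$-computes $\Disj_k^n$. Theorem~\ref{thm:smic} and Lemma~\ref{lem:shearer} give
\begin{equation}\label{eq:acc}
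(k-1)\gamma n\le432\,\ACC(\pi)+144k+3(k-1)\le432\,\ACC(\pi)+291(k-1).
\end{equation}

Now let $x$ be the all-ones input and let $i\ne1$. If $h_i(x)$ is empty, the causal past is also an execution on the input in which $x_i$ is replaced by $0^n$. By Lemma~\ref{lem:kahn}, player $1$ then gives the same output on both inputs. The two acceptance probabilities differ by at least $\gamma$. So with probability at least $\gamma$ the history $h_i(x)$ is nonempty, and player $i$ sends a bit. Thus $\ACC(\pi)\ge\gamma(k-1)$. Multiplying~\eqref{eq:acc} by $\gamma\le1$ and using this bound gives the last claim.
\end{proof}

Two simple lemmas complete the picture. Both will be used again for the general model.

\begin{lemma}\label{lem:k}
$\CC^\epsilon_\gen(\Disj_k^n)\ge k-1$.
\end{lemma}
\begin{proof}
Suppose that a protocol has cost at most $k-2$. Fix the coins and run it on the all-ones input under the canonical schedule. At least two players receive no message, so some player $i\ne1$ outputs in its start-up step. It gives the same output when $x_1$ is replaced by $0^n$. For every value of the coins the protocol thus errs on one of these two fixed inputs, which contradicts $\epsilon<1/2$.
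\end{proof}

\begin{lemma}\label{lem:sample}
Let $m=\min\{n,\lceil2\gamma n\rceil\}$. In each of the three models, a deterministic protocol for $\Disj_k^m$ yields a protocol of the same cost that $\epsilon$-computes $\Disj_k^n$.
\end{lemma}
\begin{proof}
We may assume that $m<n$. The players run the deterministic protocol on a public random set of $m$ columns. If it returns $1$, they output $1$. Otherwise they all output a public random bit that equals $1$ with probability $\epsilon$. If $\Disj_k^n(x)=0$, the error is $\epsilon$. If $\Disj_k^n(x)=1$, it is at most $(1-m/n)(1-\epsilon)\le1-\epsilon-\gamma=\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k\ge2$, $n\ge1$ and $0\le\epsilon<1/2$, with $\gamma=1-2\epsilon$,
\[
(k-1)\max\Big\{1,\ \frac{\gamma n}{723}\Big\}\ \le\ \CC_\blk^\epsilon(\Disj_k^n)\ \le\ \CC^\epsilon(\Disj_k^n)\ \le\ (k-1)(2\gamma n+2).
\]
Both complexities are therefore $\Theta(k+\gamma kn)$.
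\end{theorem}
\begin{proof}
Let $C$ be the cost of a blocking protocol that $\epsilon$-computes $\Disj_k^n$. Lemma~\ref{lem:k} gives $k-1\le C$, and then~\eqref{eq:acc} gives $(k-1)\gamma n\le723\,C$.

To compute $\Disj_k^m$, pass the running intersection from player $k$ down to player $1$, who sends the answer to the others. This is a protocol in the model of~\cite{RU} of cost $(k-1)(m+1)$. Lemma~\ref{lem:sample} gives the upper bound.
\end{proof}

\section{The general asynchronous model}\label{sec:gen}

\subsection{Protocols}

It has been observed before that the identities of the communicating players can carry data; see the four-player example in~\cite{KRU,RU}, and~\cite{Len} for synchronous networks. The next protocol uses the choice of a recipient to convey a block of $\lfloor\log k\rfloor$ input bits.

\begin{proposition}\label{prop:anon}
There is a deterministic general protocol for $\Disj_k^n$ of cost at most $15k\lceil n/\lfloor\log k\rfloor\rceil+3k$. All players halt, and no player uses the identity of the sender of a message.
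\end{proposition}
\begin{proof}
Let $b=\lfloor\log k\rfloor$. Pad the inputs with zeros and cut them into $\lceil n/b\rceil$ blocks of $b$ bits. Assign to the strings $v\in\{0,1\}^b$ distinct players $c_v$. Each $c_v$ keeps a flag, initially unset. Messages from a player to itself are handled internally. For $t=1,\dots,\lceil n/b\rceil$ the players do the following.
\begin{enumerate}
\item Player $1$ sends \textsc{go} to every player.
\item On its $t$-th \textsc{go}, a player whose $t$-th block is $v$ sends \textsc{mark} to $c_v$.
\item On each \textsc{mark}, the recipient sets its flag and sends \textsc{ack} to player $1$.
\item After $k$ messages \textsc{ack}, player $1$ sends \textsc{poll} to the players $c_v$ one at a time, and waits for each reply before going on. The reply is \textsc{yes} or \textsc{no} according to the flag, which is then unset.
\end{enumerate}
Polling starts after all marks for the block have been processed, and the next block starts after all flags have been unset. Under every schedule, player $1$ therefore learns exactly which strings occur as the $t$-th block of some player. The bitwise $\AND$ of these strings is the $t$-th block of the intersection. At the end, player $1$ sends one of two further messages to announce the answer, and the players output it and halt.

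There are eight possible messages, so three bits suffice for each. A block takes at most $3k+2\cdot2^b\le5k$ messages, and the announcement takes at most $k$.
\end{proof}

A single player that can wait on several links at once is already enough to invalidate the $\Omega(kn)$ bound.

\begin{proposition}\label{prop:server}
Let $k,n\ge4$. There is a deterministic general protocol for $\Disj_k^n$ of cost $O(kn/\log\min\{k,n\})$ in which all players halt and players $2,\dots,k$ use only blocking reads.
\end{proposition}
\begin{proof}
Let $b=\lfloor\frac12\log\min\{k,n\}\rfloor$, so that $b\ge1$ and $2^b\le k-2$. Cut the inputs into blocks of $b$ bits as before. Every player goes through phases $i=2,\dots,k$ in order, skipping those in which it has no role. For phase $i$, fix distinct relays $c_v\notin\{1,i\}$, one for each $v\in\{0,1\}^b$.

Player $1$ opens the phase by sending a bit to player $i$. After reading it, player $i$ goes through its blocks. For a block with value $v$, it sends $1$ to $c_v$ and reads an acknowledgment from player $1$. After the last block it sends $0$ to every relay. A relay repeatedly reads from player $i$. On $1$ it sends a bit to player $1$, and on $0$ it leaves the phase. For each block, player $1$ waits for a bit from any relay, learns $v$ from the identity of the sender, and sends the acknowledgment.

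At most one bit is on its way to player $1$ at any time, so it receives the blocks in order. After the last phase it knows all inputs, and sends the answer to the others. A phase costs $1+3\lceil n/b\rceil+2^b=O(n/b)$ bits, since $2^b\le\sqrt n$.
\end{proof}

\subsection{Communication complexity of $\Disj_k^n$}

\begin{theorem}\label{thm:gen}
For all $k\ge2$, $n\ge1$ and $0\le\epsilon<1/2$, with $\gamma=1-2\epsilon$ and with absolute implied constants,
\[
\CC^\epsilon_\gen(\Disj_k^n)=\Theta\Big(k+\frac{\gamma kn}{\log k}\Big).
\]
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:anon} and Lemma~\ref{lem:sample}.

For the lower bound, take a general protocol of cost $C$ that $\epsilon$-computes $\Disj_k^n$. By Lemma~\ref{lem:k}, $C\ge k-1$. Fix the coins and use the canonical schedule. Let $T_i(x)$ list, in order, the messages sent by player $i$ or delivered to it, each with its direction, its other endpoint and its content. Add the output of player $1$ to $T_1(x)$ as the answer.

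This map is rectangular. Indeed, let $\tau=T(x)$ and let $y_i\in A_i(\tau_i)$ for all $i$. When player $i$ holds $y_i$ and is given the incoming messages of $\tau_i$ in order, it reacts as recorded in $\tau_i$. By induction on the steps of the canonical schedule, the executions on $y$ and on $x$ send and deliver the same messages. The answer is also the same, so $T(y)=\tau$. The coins thus define a rectangular scheme $R$ that $\epsilon$-computes $\Disj_k^n$.

We encode an entry of $T_i$ with content $w$ by one bit that announces an entry, one bit for the direction, $\lceil\log k\rceil$ bits for the endpoint, and $2|w|$ bits for a self-delimiting copy of $w$. As $w$ is nonempty, this takes at most $5|w|\log k$ bits. One more bit ends each list, and one gives the answer. Each message occurs in two lists, so by (F1), for every $S$,
\[
\SIC_{\mu_S}(R)\le2\sum_iH(T_i\mid R)\le2(10\,C\log k+k+1)\le26\,C\log k,
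\]
where we used $k+1\le3(k-1)\le3C$. Theorem~\ref{thm:smic} now gives
\[
(k-1)\gamma n\le144\cdot26\,C\log k+3(k-1)\le3747\,C\log k .\qedhere
\]
\end{proof}

The lower bound uses only the canonical schedule, and the outputs of the matching protocol do not depend on the schedule. The theorem therefore holds whether or not the adversary sees the inputs and the coins.

\section{Conclusions and open problems}\label{sec:concl}

The peer-to-peer complexity of Disjointness is now known up to constant factors for all $k$, $n$ and $\epsilon$, both with blocking reads and without restrictions. Of the two restrictions in~\cite{RU}, halting is needed neither for rectangularity nor for the $\Omega(kn)$ bound, whereas blocking cannot be waived even for one player.

Two questions remain open. First, we have not determined the leading constants, and we made no attempt to optimize ours. Second, both protocols of Section~\ref{sec:gen} let a player wait on many links at once. Suppose that a player may wait only for the first message on one of at most $d$ named links. We do not know whether the $\Omega(kn)$ bound survives for $d=2$. The proof of Lemma~\ref{lem:rect} does not apply, because a player caught in a cycle of waiting players may leave it through its other link.

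\appendix
\section{Background in information theory}

All random variables are discrete. Besides the chain rule and the fact that conditioning does not increase entropy~\cite{CT}, we use the following.

\begin{itemize}
\item[(F1)] If for each value of $C$ the variable $A$ is encoded by a prefix-free binary code, then $H(A\mid C)$ is at most the expected length of the encoding~\cite{CT}.

\item[(F2)] If $I(A;D\mid C)=0$, then $I(A;B\mid C)\le I(A;B\mid CD)$. Indeed, the right-hand side then equals $I(A;BD\mid C)$.

\item[(F3)] If $A_1,\dots,A_k$ are independent given $C$, then $\sum_iI(A_i;B\mid C)\le I(A_1\dots A_k;B\mid C)$. This follows from (F2) and the chain rule.

\item[(F4)] Shearer's inequality~\cite{CGFS}. Let $L$ be a finite family of random variables, and let $T_1,\dots,T_k$ be subfamilies such that every member of $L$ lies in at least two of them. Then $2H(L)\le\sum_iH(T_i)$. By averaging, the same holds with all entropies conditioned on a further variable.

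\item[(F5)] The Hellinger distance is the metric on distributions defined by
\[
h^2(P,Q)=\tfrac12\sum_\omega\big(\sqrt{P(\omega)}-\sqrt{Q(\omega)}\big)^2=1-\sum_\omega\sqrt{P(\omega)Q(\omega)}.
\]
If $B$ is a uniform bit and $Y$ has law $P_b$ given $B=b$, then $I(B;Y)\ge h^2(P_0,P_1)$~\cite{BJKS}.
\end{itemize}

\end{document}
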